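\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bc}{\mathbb C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\comaj}{\operatorname{comaj}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}

\begin{document}

\title[A short proof of the Dyck path formula]{A short proof of the Dyck path formula for graded multiplicities in excellent filtrations}
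\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswal and Kus expressed the graded multiplicities in excellent filtrations of local Weyl modules for $\mathfrak{sl}_2[t]$, and more generally of fusion products of hook shape, through the comajor index of admissible Dyck paths. We give a short proof of their formula. We write the character of the module as a Demazure operator applied to a sum over $01$--words, and stop each word when it leaves a strip. The words which leave through the bottom cancel, and the others produce the admissible paths by induction.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the fusion products $V(\xi)$, a family of finite-dimensional graded modules for the current algebra $\mathfrak{sl}_2[t]$ indexed by partitions \cite{CV,FL}. The family contains the local Weyl modules and the stable Demazure modules $D(m,n)$ of level $m$ and highest weight $n$. An excellent filtration, or Demazure flag, of level $m$ is a filtration whose layers are grade shifts of the modules $D(m,n)$. Following work of Joseph \cite{Jo} and Naoi \cite{Na1}, it was shown in \cite{CSSW} that $V(\xi)$ has such a filtration precisely when $m\geq \xi_1$. The multiplicities of the layers are recorded by polynomials $\mathcal V^{\xi\to m}_n(q)$, which are related to Chebyshev polynomials and mock theta functions \cite{BCSV}.

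For a hook $\xi=(j,1^k)$ with $j\leq m$, Biswal and Kus \cite{BK} proved that
$$\mathcal V^{\xi\to m}_n(q)=\sum_P q^{\comaj(P)},$$
where $P$ is an admissible Dyck path with $j+k$ steps which begins with $j$ up--steps and ends at height $n$. Their proof rests on a new short exact sequence for hook fusion products. They find generators of its kernel by computations in the enveloping algebra, filter the kernel, and identify the layers. The resulting recursion is matched with one for paths, and the boundary case $j=m$ is settled by \cite[Lemma 3.8]{CSSW} and a bijection. We know of no other proof. The recent papers \cite{Bi,BOZ} treat the value at $q=1$, and \cite{Bi} also treats the graded multiplicities of irreducible modules.

Our proof takes place in a polynomial ring in two variables. The character of $V((j,1^k))$ is obtained by applying the Demazure operator to the comajor generating function of all $01$--words of length $j+k$ which begin with $1^j$. We read such a word as a path and stop it when it leaves the strip of heights $0,\dots,m-1$. There are three possibilities.
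\begin{itemize}
\item[(i)] It leaves through the bottom. The sum over all continuations is killed by the Demazure operator.
\item[(ii)] It never leaves. Then it is admissible and contributes one Demazure character.
\item[(iii)] It leaves through the top. The sum over all continuations gives the character of a smaller local Weyl module, acted on by the operator which turns the character of $D(m,n)$ into that of $D(m,n+m)$. So induction applies.
\end{itemize}
This one step replaces the exact sequence of \cite{BK}, both recursions, and the appeal to \cite[Lemma 3.8]{CSSW}. No result of \cite{BK} is quoted. The representation theory that we quote consists of the facts needed to state the theorem and the exact sequence of Chari and Venkatesh \cite{CV}, on all of which the original proof also depends.

Two ingredients are not new, although we prove both. The first is the operator formula for the character of $V(\xi)$, which goes back to \cite{FL,Jing,Ke,Na2}. The second is the reflection of paths used in (iii), which is in substance the bijection of \cite[Proposition 5.3]{BK}. We describe it by a factorization of words, and the fact that it respects admissibility then comes down to the identity \eqref{shift}. Numbered references to \cite{BK} are to its arXiv version.

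The plan is as follows. Section~\ref{sec2} introduces the modules and their characters, and Section~\ref{sec3} the paths. The theorem is stated in Section~\ref{sec4} and proved in Section~\ref{sec5}. Section~\ref{sec6} contains the short derivation of the character formula.

\section{Excellent filtrations and graded characters}\label{sec2}
We first fix notation and translate the problem into one about polynomials.

\subsection{}
We write $\bz_+$ and $\bn$ for the non--negative and the positive integers, and $\qbinom{l}{i}$ for the Gaussian binomial coefficient. \textit{The level $m\in\bn$ is fixed throughout.} For $n\in\bz_+$ define $n_0,n_1\in\bz_+$ by $n=n_1m+n_0$ and $n_0<m$. Modules for $\mathfrak{sl}_2[t]=\mathfrak{sl}_2\otimes\bc[t]$ are graded compatibly with the degree in $t$, and $\tau_p^*V$ is the module $V$ with all degrees raised by $p$.

\subsection{}
Let $\mathsf e,\mathsf h,\mathsf f$ be the usual basis of $\mathfrak{sl}_2$, and let $\xi=(\xi_1\geq\dots\geq\xi_\ell)$ be a partition of $|\xi|$; parts equal to zero are ignored. The fusion product $V(\xi)$ has one generator $v$, of degree zero, and the relations
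$$(\mathsf e\otimes t^r)v=0,\qquad (\mathsf h\otimes t^r)v=\delta_{r,0}|\xi|v\quad (r\in\bz_+),\qquad (\mathsf f\otimes 1)^{|\xi|+1}v=0,$$
together with $(\mathsf e\otimes t)^p(\mathsf f\otimes 1)^{p+r}v=0$ for those $p,r\in\bn$ which satisfy $p+r>rk+\sum_{i>k}\xi_i$ for some $k\in\bn$. The module $V((1^s))$ is the local Weyl module of highest weight $s$, and $V((a))$ is the irreducible $\mathfrak{sl}_2$--module of dimension $a+1$ placed in degree zero \cite[Section 3.2]{CSSW}. By \cite[Theorem 2]{CV},
\begin{equation}\label{dem}
D(m,n)\cong V((m^{n_1},n_0)).
\end{equation}
If $m\geq\xi_1$, then $V(\xi)$ has a filtration by graded submodules in which every layer has the form $\tau_p^*D(m,n)$ with $p,n\in\bz_+$ \cite[Theorem 3.3]{CSSW}. The coefficient of $q^p$ in $\mathcal V_n^{\xi\to m}(q)$ is by definition the number of layers isomorphic to $\tau_p^*D(m,n)$.

\subsection{}
Let $V(\xi)[p]_\mu$ be the subspace of degree $p$ and weight $\mu$. We use the homogeneous form of the graded character,
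$$\ch V(\xi)=\sum_{p,d\geq 0}\dim V(\xi)[p]_{|\xi|-2d}\ q^p\,x^{|\xi|-d}y^{d}\ \in\ \bz[q][x,y],$$
and we put $\chi_n=\ch V((m^{n_1},n_0))$. Characters are additive along filtrations, so \eqref{dem} gives
\begin{equation}\label{expand}
\ch V(\xi)=\sum_{n+2d=|\xi|}\mathcal V_n^{\xi\to m}(q)\,(xy)^d\chi_n\qquad (m\geq \xi_1).
\end{equation}
Since $\chi_n(x,0)=x^n$, the polynomials $(xy)^d\chi_n$ in this sum vanish to distinct orders at $y=0$. They are therefore linearly independent over $\bz[q]$, and \eqref{expand} determines the multiplicities.

\subsection{}\label{charprop}
For $F\in\bz[q][x,y]$ and $j\in\bz_+$ set
$$\pi(F)=\frac{xF(x,y)-yF(y,x)}{x-y},\qquad B_jF=\pi\big(x^jF(x,qy)\big).$$
The Demazure operator $\pi$ takes values in the polynomials symmetric in $x,y$, and it commutes with multiplication by such polynomials. Moreover
\begin{equation}\label{rules}
\pi(1)=1,\qquad \pi(y)=0,\qquad B_j(xyF)=qxy\,B_jF.
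\end{equation}
Up to normalization, the $B_j$ are Jing's Hall--Littlewood operators \cite{Jing} in two variables. The following known formula is proved in Section~\ref{sec6}.

\begin{prop}
For every partition $\xi$ we have $\ch V(\xi)=B_{\xi_1}\cdots B_{\xi_\ell}1$.
\end{prop}

In particular,
\begin{equation}\label{chi}
\chi_n=\pi(x^n)\quad (n<m),\qquad\qquad B_m\big((xy)^d\chi_n\big)=q^d(xy)^d\chi_{n+m}\quad (n,d\in\bz_+).
\end{equation}

\section{Admissible Dyck paths}\label{sec3}
Here we recall the combinatorial model of \cite[Section 3]{BK}.

\subsection{}
A word $w$ in the letters $0,1$ is identified with the path which starts at height $0$, rises by one at each $1$ and drops by one at each $0$. We write $|w|$ for its length, $u(w)$ and $d(w)$ for its numbers of ones and zeros, and $\hgt(w)=u(w)-d(w)$ for its final height. The word $\overline w$ is obtained by exchanging the two letters. A \emph{peak} is a point between a $1$ and an immediately following $0$. A \emph{Dyck path} is a path with no point of negative height, and an \emph{excursion} is a Dyck path, possibly empty, of final height $0$.

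The comajor index $\comaj(w)$ is the sum, over all peaks of $w$, of the number of letters to the right of the peak. Thus $\comaj(0w)=\comaj(w)$, and if $U$ is a word with last letter $\epsilon$, then
\begin{equation}\label{concat}
\comaj(Uw)=\comaj(U1^{|w|})+\comaj(\epsilon w).
\end{equation}

\subsection{}
For $n\in\bz_+$ and $1\leq p\leq m$ put $r_p(n)=pn_1+\min\{n_0,p-1\}$. Clearly
\begin{equation}\label{shift}
r_p(n+m)=r_p(n)+p.
\end{equation}
If $n\geq m$, then $0<r_1(n)<\dots<r_m(n)=n$, and we list the other elements of $\{0,\dots,n\}$ as
$$\alpha_m<\alpha_{m+1}<\dots<\alpha_n.$$
These numbers depend on $n$. The pairs $(\alpha_b,b)$ form the set called $A(m,n)$ in \cite{BK}.

\begin{defn}
A Dyck path of final height $n$ is \emph{admissible} if it never rises above $\max\{m-1,n\}$ and if, after any peak of height $b$ with $m\leq b\leq n$, it stays strictly above height $\alpha_b$. The set of such paths of length $s$ is denoted by $\mathcal D_{m,n}(s)$.
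\end{defn}

\section{The main result}\label{sec4}
The following statement comprises Theorems 1 and 3 of \cite{BK}.

\begin{thm}\label{main}
Let $1\leq j\leq m$ and $k,n\in\bz_+$. Then
$$\mathcal V_n^{(j,1^k)\to m}(q)=\sum_{\substack{P\in\mathcal D_{m,n}(j+k)\\ P\text{ begins with }1^j}}q^{\comaj(P)}.$$
In particular, the multiplicities in local Weyl modules are given, for all $s\in\bz_+$, by
$$\mathcal V_n^{(1^s)\to m}(q)=\sum_{P\in\mathcal D_{m,n}(s)}q^{\comaj(P)},$$
and their generating series is
$$\sum_{s\geq 0}\mathcal V_n^{(1^s)\to m}(q)\,z^{(s-n)/2}=\sum_{s\geq 0}\ \sum_{P\in\mathcal D_{m,n}(s)}q^{\comaj(P)}z^{d(P)}.$$
\end{thm}

The second formula is trivial for $s=0$. For $s>0$ it is the case $j=1$ of the first, since a nonempty Dyck path begins with $1$. The third follows because $d(P)=(s-n)/2$. So only the first formula needs proof.

\section{Proof of Theorem~\ref{main}}\label{sec5}
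We sum over unrestricted words in Section~\ref{words}, describe the admissible paths which reach height $m$ in Sections~\ref{falls} and~\ref{reflect}, and then carry out the induction.

\subsection{}\label{words}
Give a word the weight $\wt(w)=q^{\comaj(w)}x^{u(w)}y^{d(w)}$, and set $H_l=\sum_{|w|=l}\wt(w)$. The explicit formula for $H_l$ in the next proof is MacMahon's \cite{MacM}.

\begin{lem}\mbox{}
\begin{enumerate}
\item Every word $w$ satisfies $\comaj(1w)=\comaj(\overline w)+d(w)$.
\item The polynomial $H_l$ is symmetric in $x,y$, and $H_l=B_1^l1$.
\item For a nonempty word $U$ we have
$$\sum_{|w|=l}\wt(Uw)=q^{\comaj(U1^l)}x^{u(U)}y^{d(U)}\cdot\begin{cases}H_l(x,y)&\text{if $U$ ends in $0$,}\\ H_l(x,qy)&\text{if $U$ ends in $1$.}\end{cases}$$
\end{enumerate}
\end{lem}

\begin{proof}
A maximal run of $a$ zeros in $w$, with $b$ letters to its right, contributes $a+b$ to $\comaj(1w)$. The corresponding run of ones contributes $b$ to $\comaj(\overline w)$. This proves (1), and summing over $w$ gives
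\begin{equation}\label{after1}
\sum_{|w|=l}q^{\comaj(1w)}x^{u(w)}y^{d(w)}=H_l(qy,x).
\end{equation}
Sorting words by their first letter, we get $H_{l+1}=xH_l(qy,x)+yH_l(x,y)$. The rule $\qbinom{l+1}{i}=q^i\qbinom{l}{i}+\qbinom{l}{i-1}$ now shows by induction that $H_l=\sum_i\qbinom{l}{i}x^{l-i}y^i$, which is symmetric. Applying $\pi$ to $H_{l+1}=xH_l(x,qy)+yH_l$ and using \eqref{rules} yields $H_{l+1}=B_1H_l$, which proves (2). Part (3) follows from \eqref{concat}, \eqref{after1} and the symmetry of $H_l$.
\end{proof}

\subsection{}\label{falls}
An interval $[a,b]$ with integer ends $a<b$ is a \emph{fall} of a path if the path visits height $b$ and later height $a$. We call $[a,b]$ \emph{$n$--legal} if
$$a\geq 0,\qquad b\leq\max\{m-1,n\},\qquad\text{and}\qquad a>\alpha_b\ \text{ in case }b\geq m.$$
As $\alpha_b$ increases with $b$, a subinterval of an $n$--legal interval is $n$--legal.

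\begin{lem}\mbox{}
\begin{enumerate}
\item A path of final height $n\geq 0$ is admissible if and only if all its falls are $n$--legal.
\item Let $0\leq c\leq n$ and $e\geq 1$. Then $[c,c+e]$ is $n$--legal if and only if $[m+c-e,m+c]$ is $(n+m)$--legal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A path which is not admissible has one of the following falls: $[-1,0]$; or $[n,b]$ with $b>\max\{m-1,n\}$; or $[a,b]$ with $m\leq b\leq n$ and $a\leq\alpha_b$. None of these is $n$--legal. Conversely, let $[a,b]$ be a fall of an admissible path. Only the case $b\geq m$ needs an argument. A highest point preceding the visit to $a$ is then a peak, of some height $b'$ with $b\leq b'\leq n$. Hence $a>\alpha_{b'}\geq\alpha_b$.

(2) We claim that for $0\leq a\leq n$,
\begin{equation}\label{crit}
[a,a+e]\text{ is $n$--legal}\iff e<m\ \text{ and }\ a\leq r_{m-e}(n).
\end{equation}
If $n<m$, then $r_p(n)=\min\{n,p-1\}$, and both sides say that $a+e\leq m-1$. If $n\geq m$, the left side says that at least $a+e-m+1$ of the numbers $\alpha_m,\dots,\alpha_n$ are smaller than $a$. (This condition is empty for $a+e<m$ and impossible for $a+e>n$.) Each of the $a$ integers $0,\dots,a-1$ is either some $\alpha_b$ or some $r_p(n)$. So the condition says that fewer than $m-e$ of the numbers $r_1(n)<\dots<r_m(n)$ are smaller than $a$, which is the right side of \eqref{crit}.

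For $e\geq m$, it follows that neither interval in (2) is legal. For $e<m$, the two conditions read $c\leq r_{m-e}(n)$ and $c+(m-e)\leq r_{m-e}(n+m)$, and these are equivalent by \eqref{shift}.
\end{proof}

\subsection{}\label{reflect}
We can now list the admissible continuations of a path which has just arrived at height $m$.

\begin{prop}
Let $U$ be a Dyck path which reaches height $m$ for the first time at its last point, and let $l\in\bz_+$. There is a bijection $Q\mapsto P$ from the admissible paths of length $l$ to the admissible paths of length $|U|+l$ beginning with $U$, such that
$$\hgt(P)=\hgt(Q)+m,\qquad d(P)=d(U)+d(Q),$$
$$\comaj(P)=\comaj(U1^l)+\comaj(Q)+d(Q).$$
\end{prop}

\begin{proof}
For $n\in\bz_+$ and excursions $E_0,\dots,E_n$, consider the two words
$$Q=E_0\,1\,E_1\,1\cdots 1\,E_n,\qquad\qquad P=U\,\overline{E_0}\,1\,\overline{E_1}\,1\cdots 1\,\overline{E_n}.$$
Every Dyck path of final height $n$ has the form $Q$ in exactly one way: cut it at its last visit to each height. Every path which begins with $U$ and whose final and maximal heights both equal $n+m$ has the form $P$ in exactly one way: cut it at its first visit to each of the heights $m,\dots,n+m$. An admissible path beginning with $U$ rises above $m-1$, so it ends at its maximal height and is of the form $P$ for some $n$.

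We show that $Q$ is admissible if and only if $P$ is. Let $e_c$ be the maximal height of $E_c$. When $e_c>0$, the interval $[c,c+e_c]$ is a fall of $Q$, and $[m+c-e_c,m+c]$ is a fall of $P$. Any fall of $Q$ which starts in $E_c$ is contained in the former interval. Any fall of $P$ which ends in $\overline{E_c}$ is contained in the latter. The remaining falls of $P$ are contained in $[0,m-1]$ and are always legal. The equivalence is now given by Lemma~\ref{falls}.

The formulas for $|P|$, $\hgt(P)$ and $d(P)$ are clear. Write $P=Uw$, so that $d(w)=d(Q)$ and $\overline w=E_0\,0\,E_1\,0\cdots 0\,E_n$. A nonempty excursion begins with $1$ and ends with $0$. Hence the peaks of both $\overline w$ and $Q$ are just those inside the $E_c$, and $\comaj(\overline w)=\comaj(Q)$. The last formula follows from \eqref{concat} and Lemma~\ref{words}(1).
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.4]
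\draw[step=1,thin,gray!40] (0,0) grid (7,4);
\draw[very thick,blue] (0,0)--(2,2)--(4,0);
\draw[very thick] (4,0)--(5,1);
\draw[very thick,red] (5,1)--(6,2)--(7,1);
\node at (9,2) {$\longmapsto$};
\begin{scope}[shift={(11,0)}]
\draw[step=1,thin,gray!40] (0,0) grid (10,4);
\draw[very thick,dashed] (0,0)--(3,3);
\draw[very thick,blue] (3,3)--(5,1)--(7,3);
\draw[very thick] (7,3)--(8,4);
\draw[very thick,red] (8,4)--(9,3)--(10,4);
\end{scope}
\end{tikzpicture}
\caption{The case $m=3$, $U=111$, $E_0=1100$, $E_1=10$. Here $\comaj(Q)=6$, $d(Q)=3$ and $\comaj(P)=9$.}
\end{figure}

\begin{rem}
For $U=1^m$, the map $P\mapsto Q$ is the bijection $\Psi$ of \cite[Proposition 5.3]{BK}, where it is defined through the coordinates of peaks and valleys. The map $w\mapsto Q$ is Pitman's $2M-X$ transform \cite{Pi}; see \cite[Section 6]{GL} for its relation to affine crystals.
\end{rem}

\subsection{Proof of Theorem~\ref{main}}
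For an admissible path $P$ put
$$\langle P\rangle=q^{\comaj(P)}(xy)^{d(P)}\chi_{\hgt(P)}.$$
By Proposition~\ref{charprop} and Lemma~\ref{words}(2), the character of $V((j,1^k))$ is $B_jH_k$. In view of \eqref{expand}, we must prove for $1\leq j\leq m$ and $s=j+k$ that
\begin{equation}\label{goal}
B_jH_k=\sum_P\langle P\rangle,
\end{equation}
where $P$ ranges over the admissible paths of length $s$ beginning with $1^j$. We use induction on $s$. For every $l<s$ we then have
\begin{equation}\label{hyp}
H_l=\sum_{Q\text{ admissible},\ |Q|=l}\langle Q\rangle.
\end{equation}
Indeed, this is trivial for $l=0$, and for $l>0$ it is the induction hypothesis for $B_1H_{l-1}=H_l$.

Let $S(U)$ be the total weight of all words of length $s$ beginning with $U$. Lemma~\ref{words}(3) gives $S(1^j)=x^jH_k(x,qy)$, so the left side of \eqref{goal} is $\pi(S(1^j))$. Stop each word of length $s$ beginning with $1^j$ at its first visit to height $-1$ or $m$, keeping the whole word if there is no such visit. Since $j\leq m$, every stopped word $U$ still begins with $1^j$. Thus $S(1^j)$ is the sum of the $S(U)$ over the distinct stopped words. It suffices to show, for each of them, that $\pi(S(U))$ is the sum of $\langle P\rangle$ over the admissible paths $P$ of length $s$ beginning with $U$. Put $l=s-|U|$, $d=d(U)$ and $\gamma=\comaj(U1^l)$.

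\smallskip
\textit{Case 1: $U$ ends at height $-1$.} No admissible path begins with $U$. The last letter of $U$ is $0$, so Lemma~\ref{words} and \eqref{rules} give
$$\pi(S(U))=\pi\big(q^\gamma(xy)^{d-1}y\,H_l\big)=q^\gamma(xy)^{d-1}H_l\,\pi(y)=0.$$

\textit{Case 2: $U$ stays between the heights $0$ and $m-1$.} Then $l=0$ and $U$ is admissible. By \eqref{chi},
$$\pi(S(U))=q^\gamma(xy)^d\,\pi\big(x^{\hgt(U)}\big)=\langle U\rangle.$$

\textit{Case 3: $U$ ends at height $m$.} The last letter of $U$ is $1$, so $S(U)=q^\gamma(xy)^dx^mH_l(x,qy)$ by Lemma~\ref{words}(3). From \eqref{hyp} and \eqref{chi} we obtain
$$\pi(S(U))=q^\gamma(xy)^d\,B_mH_l=\sum_{Q\text{ admissible},\ |Q|=l}q^{\gamma+\comaj(Q)+d(Q)}\,(xy)^{d+d(Q)}\,\chi_{\hgt(Q)+m}.$$
By Proposition~\ref{reflect}, this is the required sum. \qed

\begin{example}
Take $m=2$, $j=1$ and $s=4$. The stopped words are $100$, $1010$, $1011$ and $11$. The first contributes $0$, the second $q^4(xy)^2\chi_0$, and the third $q^3xy\,\chi_2$. The last contributes $B_2H_2=B_2(\chi_2+qxy\,\chi_0)=\chi_4+q^2xy\,\chi_2$, corresponding to the paths $1111$ and $1101$. Hence
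$$\ch V((1^4))=\chi_4+(q^2+q^3)\,xy\,\chi_2+q^4(xy)^2\chi_0,$$
in agreement with \cite[Theorem 3.3(ii)]{CSSW}.
\end{example}

\section{Proof of Proposition~\ref{charprop}}\label{sec6}
The argument below is a condensed form of the one in \cite[Section 3]{Bi}, where the operator computation is credited to Warnaar.

\subsection{}
Let $\xi$ have $\ell\geq 2$ nonzero parts, and write $a=\xi_{\ell-1}$ and $b=\xi_\ell$. Put $\xi^-=(\xi_1,\dots,\xi_{\ell-2},a-b)$, and let $\xi^+$ be the decreasing rearrangement of $(\xi_1,\dots,\xi_{\ell-2},a+1,b-1)$. By \cite[Theorem 5]{CV}, restated in \cite[Section 3.5]{CSSW}, there is an exact sequence of graded modules
$$0\to\tau^*_{(\ell-1)b}V(\xi^-)\to V(\xi)\to V(\xi^+)\to 0.$$
Consequently
\begin{equation}\label{cv}
\ch V(\xi)=\ch V(\xi^+)+q^{(\ell-1)b}(xy)^b\ch V(\xi^-).
\end{equation}
Each of $\xi^\pm$ has fewer parts than $\xi$, or equally many and a smaller last part. So \eqref{cv} determines all characters from the initial values $\ch V((c))=\pi(x^c)=B_c1$, $c\in\bz_+$. It remains to check that the polynomials $B_{\xi_1}\cdots B_{\xi_\ell}1$ also satisfy \eqref{cv}. Trailing zeros of $\xi^\pm$ are harmless, because $B_01=1$.

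\subsection{}
Let $F$ be symmetric, and let $a\geq 0$ and $b\geq 1$ be arbitrary. Then
$$B_bF=\frac{x^{b+1}F(x,qy)-y^{b+1}F(qx,y)}{x-y}=x\,B_{b-1}F+y^bF(qx,y),$$
and applying $B_a$ gives
\begin{equation}\label{exchange}
B_aB_bF=B_{a+1}B_{b-1}F+q^b\,\pi(x^ay^b)\,F(qx,qy).
\end{equation}
For $b=a+1$ the last term vanishes, so $B_a$ and $B_{a+1}$ commute on symmetric polynomials. For $a=\xi_{\ell-1}$, $b=\xi_\ell$ and $F=1$, equation \eqref{exchange} becomes
$$B_aB_b1=B_{a+1}B_{b-1}1+(qxy)^bB_{a-b}1.$$
Apply $B_{\xi_1}\cdots B_{\xi_{\ell-2}}$ to this identity. By \eqref{rules}, the factor $(qxy)^b$ comes out as $q^{(\ell-1)b}(xy)^b$. In the first term on the right, we may move $B_{a+1}$ to the left past all factors $B_{\xi_i}$ with $\xi_i=a$, which puts the indices in the order of $\xi^+$. The result is \eqref{cv}. \qed

\end{document}
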